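\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathsf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Periodic Solutions for Almost Every Amplitude]{Analytic Periodic Solutions of Klein-Gordon Equations for Almost Every Small Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $u_{tt}=u_{xx}-u+f(u)$ with $f$ odd and analytic, we continue each periodic orbit of the limiting Duffing equation to infinitely many real analytic solutions with prescribed temporal and spatial periods, for almost every small value of the amplitude parameter. Thus the resonance set in a theorem of N.~Lu can be taken to have measure zero. The proof combines the excitation of one high Fourier mode, a contraction argument in weighted algebras and the Lebesgue density theorem.
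\end{abstract}

\maketitle

\section{Introduction}\label{In}
This paper concerns standing waves of the nonlinear Klein-Gordon equation
\begin{equation}\label{KG}
u_{tt}=u_{xx}-u+f(u)\ ,\ x\in\R,
\end{equation}
where $f$ is odd and analytic and $f'(0)=0\ne f'''(0)$. We look for solutions of size $\ep$ with temporal frequency $\om=\sqrt{1+\ep^2}$ and spatial period of order $1/\ep$. To leading order they have the form $\ep p(\ep\om x)\sin\om t$, where $p$ is a periodic solution of a Duffing equation. Lu \cite{Lu} showed that a non-degenerate $p$ gives rise to a solution of \eqref{KG} with exactly the periods of this approximation, provided that $\ep\in(0,\ep_0)$ avoids a resonance set of measure $O(\ep_0^{l-1})$, where $2<l<3$. We prove that a set of measure zero suffices. Moreover, for each remaining $\ep$ there are infinitely many such solutions, they are real analytic, and no hypothesis on $p$ is needed. The theorem is stated at the end of Section \ref{SM}.

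The question is suggested by the sine-Gordon equation, which has a two-parameter family of doubly periodic solutions given by elliptic functions \cite{CPS}. That family has no gaps. For general $f$, however, the slow oscillation resonates with fast linear waves at a dense set of parameters, and perturbative constructions discard an interval around each resonance. A better estimate of these intervals cannot lead to a null set. One has to find solutions inside them.

Our strategy is to make use of the resonances. Fix a parameter value, possibly deep inside a discarded interval. A rational approximation of the ratio of the periods gives a Fourier mode of very large frequency $N$ which is resonant at distance $O(N^{-2})$ from that value. We give this mode an amplitude $a$ which is exponentially small in $\ep$ but independent of $N$. The modes far below $N$ then see a mass shifted by a nonzero multiple of $a^2$. The modes far above $N$ are detuned by the change of parameter needed to sustain the amplitude $a$. For most $a$ all other modes are therefore non-resonant, and we obtain solutions on a fixed fraction of an interval of length $O(N^{-2})$. As $N$ is arbitrarily large, the parameters without solutions form a null set.

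Periodic solutions of nonlinear wave equations have a long history. When the ratio of the periods is rational they can be found by variational methods, as in Rabinowitz \cite{R}. For irrational ratios, small solutions were constructed with KAM theory by Kuksin \cite{K} and Wayne \cite{W}, and with a Lyapunov-Schmidt reduction and a Newton scheme by Craig and Wayne \cite{CW} and Bourgain \cite{Bo}. Bambusi \cite{Ba} avoided the small divisors by restricting the parameters to a null set. Completely resonant equations were treated for large Cantor sets of frequencies in \cite{GMP,BB06}. The sets of frequencies obtained by these perturbative methods are at best shown to have asymptotically full measure as the amplitude tends to zero. For \eqref{KG} with $\om<1$ the corresponding objects are breathers with exponentially small tails, see Lu \cite{Lu14} and Gomide, Guardia, Seara and Zeng \cite{GGSZ}.

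The work closest in spirit to ours is that of Ficek and Maliborski \cite{FM1,FM2} on the cubic string. In Galerkin truncations they found branches which leave the main family of solutions by exciting a high mode, and they conjectured that such branches fill the gaps in frequency. Individual solutions of this kind are constructed rigorously in \cite{FM3}. Our solutions lie on the analogous branches for \eqref{KG}, which we control uniformly in the excited mode. We also use the splitting into regular and singular sites from \cite{CW}, and the monotonicity of eigenvalues in a parameter as in \cite{BB10}. In place of a Nash-Moser iteration we use a single contraction. The gain of regularity behind it is that of paralinearization, which serves a similar purpose in \cite{AS}; here it is expressed by a family of weights. The final density argument is a standard device of metric Diophantine approximation, see \cite{Ca}. We do not decide whether smooth solutions exist for every small $\ep$ when $p$ is fixed.

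Section \ref{SM} contains the rescaled equation, a lemma on the Duffing equation and the theorem. In Section \ref{P} we solve the part of the equation that has no small divisors. The theorem is proved in Section \ref{proof}.

\section{Set Up and Main Result}\label{SM}
We begin with the function spaces. Functions of $(y,\theta)$ are $2\pi$-periodic in each variable, and $\langle\cdot\rangle$ denotes the mean value. Points of $\Z^2$ are written $w=(j,k)$, $w'=(j',k')$, and $|w|=|j|+|k|$. A \emph{weight} is a function $\m:\Z^2\to[1,\infty)$ which is even in $j$ and in $k$ and satisfies $\m(w+w')\le\m(w)\m(w')$. Then
\[\|U\|_\m\triangleq\sum_{w\in\Z^2}|\hat U(w)|\m(w)\]
is a Banach algebra norm. For $\m=1$ we write $\|U\|$; this norm dominates the supremum norm. Let $\cA_\m$ be the space of complex functions of finite norm which are even in $y$ and odd in $\theta$. For such functions
\[U=\sum_{j\ge0,\,k\ge1}U_we_w\ ,\ e_w\triangleq\cos jy\,\sin k\theta\ ,\ \|U\|_\m=\sum_{j\ge0,\,k\ge1}|U_w|\m(w).\]
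The indices in this sum are called \emph{sites}. We denote by $P$ the projection onto the sites with $k=1$, and $Q=I-P$.

Our hypothesis on the nonlinearity is
\begin{enumerate}
\item[(A)] $f$ is odd and real analytic near $0$, $f'(0)=0$, and $\beta\triangleq\frac18f'''(0)\ne0$.
\end{enumerate}
Given $\ep,T>0$, we set
\begin{equation}\label{scale}
\om=\sqrt{1+\ep^2}\ ,\ \kappa=\frac{2\pi}T\ ,\ \alpha=\kappa\ep\ ,\ u(x,t)=\ep U(\alpha\om x,\om t).
\end{equation}
Then \eqref{KG} becomes
\begin{equation}\label{eq}
d_wU_w=g(U)_w\ ,\ d_w\triangleq\frac{1-\om^2(k^2-\alpha^2j^2)}{\ep^2}\ ,\ g(U)\triangleq\frac{f(\ep U)}{\ep^3}.
\end{equation}
On bounded sets of any of our algebras, $g=g_0+O(\ep^2)$ with $g_0(U)=\frac43\beta U^3$. For $k=1$ we have $d_w=\om^2\kappa^2j^2-1$. Hence the formal limit of \eqref{eq} is solved by $U_0\triangleq q(y)\sin\theta$, where $q(y)=p(y/\kappa)$ and $p$ is an even $T$-periodic solution of
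\begin{equation}\label{Duff}
p''+p+\beta p^3=0.
\end{equation}
Up to translation, the nonconstant periodic solutions of \eqref{Duff} are those with $p'(0)=0$, $p(0)=A>0$ and $1+\beta A^2>0$. From now on $T$ is the minimal period.

\begin{Lemma}\label{Duffing}
The map $A\mapsto T$ is a diffeomorphism onto an open interval $\cT$. For each $T\in\cT$ the operator $L\triangleq-\kappa^2\p_y^2-1-3\beta q^2$ is invertible on even $2\pi$-periodic functions, and
\[\Theta\triangleq\beta\langle qL^{-1}q\rangle\le-\frac{13}{50}<-\frac14.\]
\end{Lemma}
\begin{proof}
Consider $p''+\mu p+\beta p^3=0$ with $\mu$ near $1$. Put $b=\beta A^2/2$ and $\Gamma(\varphi)=\mu+b(1+\cos^2\varphi)$. The substitution $p=A\cos\varphi$ turns conservation of energy into $\varphi'=\Gamma^{1/2}$. With integrals over $\varphi\in[0,2\pi]$, we obtain
\begin{equation}\label{periods}
T=\int\Gamma^{-1/2}\ ,\ \frac{\beta T}2\langle q^2\rangle=\int\Gamma^{1/2}-(\mu+b)T.
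\end{equation}
In particular $\p_AT\ne0$. The even solutions of the linearized equation are the multiples of $\p_Ap$. Since $(\p_Ap)'(T)=-p''(0)\p_AT\ne0$, this solution is not periodic, and $L$ is invertible.

Now vary $\mu$ with $T$ fixed. At $\mu=1$ we have $\p_\mu q=L^{-1}q$. Let
\[m_i=\int\Gamma^{-i/2}\cos^2\varphi\Big/\int\Gamma^{-i/2}.\]
The first identity in \eqref{periods} gives $\p_\mu b=-1/(1+m_3)$, and the second gives
\[\Theta=\frac12\big(1+(1+m_1)\p_\mu b\big)-1-\p_\mu b=-\frac12+\frac{1-m_1}{2(1+m_3)}.\]
If $b<0$, then $\Gamma^{-1}$ increases with $\cos^2\varphi$, so $m_i\ge\frac12$. If $b>0$, then $\max\Gamma\le2\min\Gamma$, so $m_i/(1-m_i)\ge2^{-i/2}$. In both cases $m_1\ge\frac25$ and $m_3\ge\frac14$, which proves the bound.
\end{proof}

Call a site \emph{slow} if $k=1$ or $\alpha j\le1$. At a slow site with $k\ge2$ we have $|d_w|\ge2\ep^{-2}$. We will see in Section \ref{P} that, in a fixed neighborhood of $U_0$, exactly one function $\bar U=\bar U_{\ep,T}$ is supported on the slow sites and satisfies \eqref{eq} at these sites. This \emph{slow profile} involves no small divisors, and $\|\bar U-U_0\|=O(\ep^2)$.

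\begin{MT}
Let $f$ satisfy (A) and let $\cT_0\subset\cT$ be a compact interval. There are $\ep_0,c,C>0$ with the following property. For each $T\in\cT_0$ there is a set $\mathcal R_T$ of Lebesgue measure zero such that, for every $\ep\in(0,\ep_0)\setminus\mathcal R_T$, equation \eqref{KG} has infinitely many real analytic solutions $u$, even in $x$ and odd in $t$, with
\begin{equation}\label{per}
u\Big(x,t+\frac{2\pi}{\sqrt{1+\ep^2}}\Big)=u(x,t)=u\Big(x+\frac T{\ep\sqrt{1+\ep^2}},t\Big)
\end{equation}
and
\begin{equation}\label{close}
\Big\|\frac u\ep-p(\ep\om x)\sin\om t\Big\|_{C^0}\le C\ep^2\ ,\
\Big\|\frac u\ep-\bar U(\alpha\om x,\om t)\Big\|_{C^0}\le Ce^{-c/\ep}.
\end{equation}
The mean value of $u_x^2$ is unbounded on this set of solutions. The same conclusions hold for every $\ep\in(0,\ep_0)$ and almost every $T\in\cT_0$.
\end{MT}

The non-degeneracy assumed in \cite{Lu} always holds, by Lemma \ref{Duffing}. The slow profile takes the place of the normal form transformations of that paper, whose exponential estimate has to be read in the transformed variables. Indeed, $g(U)$ contains the term $-\frac\beta3q^3\sin3\theta$, so \eqref{eq} forces $QU$ itself to be of order $\ep^2$. We claim no bounds on the derivatives of $u$ that are uniform in $\ep$.

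\section{Partial Lyapunov-Schmidt Reduction}\label{P}
In this section we solve an auxiliary equation in which the inverse of $d_w$ is replaced by a bounded multiplier. It is essential that the estimates do not depend on the weight.

We write $C_0,c_0$ for positive constants depending only on $f$ and $\cT_0$. Fix $\sigma\in(0,1]$ such that $\sum_j|\hat q(j)|e^{2\sigma|j|}\le C_0$ for $T\in\cT_0$. A weight is \emph{admissible} if $\m(w)\le e^{2\sigma|w|}$. A \emph{multiplier} is an operator $\cK e_w=\cK_we_w$ with real $\cK_w$, and $|\cK|\triangleq\sup|\cK_w|$. The auxiliary equation is
\begin{equation}\label{aux}
U=X+\cK\big(2PU+g(U)\big)\ ,\ X=QX.
\end{equation}
Let $\cK^0_w=(1+\kappa^2j^2)^{-1}$ for $k=1$ and $\cK_w^0=0$ for $k\ge2$. By \eqref{Duff}, $U_0$ solves \eqref{aux} when $(X,\cK,g)=(0,\cK^0,g_0)$. We allow $\ep=0$, meaning $g=g_0$.

\begin{prop}\label{red}
There are $r,r',K_0,\ep_0>0$, depending only on $f$ and $\cT_0$, with the following property. Let $\m$ be admissible, $0\le\ep<\ep_0$, $|\cK-\cK^0|\le1/K_0$, and $X\in Q\cA_\m$ with $\|X\|_\m<r$. Then \eqref{aux} has exactly one solution $U=U(X)$ with $\|U-U_0\|_\m\le r'$. It does not depend on $\m$, is holomorphic in $X$, and is real for real $X$. Put
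\[Y(X)=2PU+g(U)\ ,\ \cG(X)=Qg(U)\ ,\ \cH(X)=D\cG(X).\]
\begin{enumerate}
\item[(i)] The norms of $U$, of $Y$ and of the operator $(I-\cK(2P+g'(U)))^{-1}$ in $\cA_\m$ are at most $C_0$.
\item[(ii)] If $U',\cG'$ correspond to another such multiplier $\cK'$, and $U^0,\cG^0$ to $(\cK^0,g_0)$, then
\begin{align*}
\|U-U'\|_\m+\|\cG-\cG'\|_\m&\le C_0\|(\cK-\cK')Y\|_\m,\\
\|U-U^0\|_\m+\|\cG-\cG^0\|_\m&\le C_0(|\cK-\cK^0|+\ep^2).
\end{align*}
\item[(iii)] $\cH(X)$ is symmetric for the bilinear form $\langle X_1X_2\rangle$.
\item[(iv)] $\cG$ commutes with the involution $\iota e_w=(-1)^{k+1}e_w$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cL=I-\cK^0(2P+g_0'(U_0))$. An element of its kernel has the form $h(y)\sin\theta$ with $Lh=0$, so it vanishes. As $\cK^0$ is compact, $\cL$ is invertible on each $\cA_\m$. For $\m=1$ the inverse is bounded uniformly in $T\in\cT_0$ by continuity. For general $\m$ we split $\cK^0$ at $j=J$ and get
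\[\|h\|_\m\le\|\cL h\|_\m+C_0J^{-2}\|h\|_\m+C_0e^{2\sigma(J+1)}\|h\|.\]
Since $\|h\|\le C_0\|\cL h\|_\m$, a large fixed $J$ gives a bound on $\cL^{-1}$ independent of $\m$.

If $r'$ is small, and then $r$, $1/K_0$ and $\ep_0$ are small, the map
\[U\mapsto U-\cL^{-1}\big(U-X-\cK(2PU+g(U))\big)\]
preserves the ball $\|U-U_0\|_\m\le r'$, and its derivative there has norm at most $\frac12$. The contraction principle gives the solution, its regularity, (i) and (ii). Uniqueness for $\m=1$ shows that it is independent of $\m$. Uniqueness also gives (iv), because $\iota U=-U(y,\theta+\pi)$, $g$ is odd and $\iota U_0=U_0$.

For (iii), let $\tilde V=2P+g'(U)$ and $h_i=DU(X)X_i$. Then $X_i=h_i-\cK\tilde Vh_i$, so
\[\langle X_2\,\cH X_1\rangle=\langle X_2\,\tilde Vh_1\rangle=\langle h_2\,\tilde Vh_1\rangle-\langle(\cK\tilde Vh_2)\,\tilde Vh_1\rangle,\]
which is symmetric in the two indices.
\end{proof}

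By Cauchy's estimates, bounds that hold for $\|X\|_\m<r$ extend to derivatives of any fixed order for $\|X\|_\m\le r/2$. We use this repeatedly.

As a first application, take $\cK_w=(d_w+2)^{-1}$ for $k=1$, $\cK_w=1/d_w$ at the other slow sites, and $\cK_w=0$ elsewhere. Then $|\cK-\cK^0|\le\ep^2$, and $U(0)$ is the slow profile. By (ii), $\|\bar U-U_0\|\le C_0\ep^2$.

\section{Proof}\label{proof}
We prove the two assertions of the Main Theorem together. Keep either $T$ or $\ep$ fixed and use $\alpha=2\pi\ep/T$ as the parameter, so that $\ep(\alpha)$, $T(\alpha)$ and $\om(\alpha)$ are smooth functions. Almost every point $\alpha_*$ of the parameter interval is interior and satisfies
\begin{equation}\label{dio}
\inf_{m\ge1}m^2\operatorname{dist}(\alpha_*m,\Z)>0.
\end{equation}
Fix such a point. From now on $\ep$, $\kappa$, $q$ and $g$ are frozen at their values for $\alpha_*$. For $\alpha$ near $\alpha_*$ we still write $u=\ep U(\alpha\om x,\om t)$, with $\om=\om(\alpha)$. Equation \eqref{eq} remains valid, and only $d_w$ depends on $\alpha$. We proceed in three steps.
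\begin{enumerate}
\item[(1)] We choose a site $z=(N,k_z)$ that is resonant near $\alpha_*$, and group the other small divisors into separated blocks (Subsections \ref{sites} and \ref{weights}).
\item[(2)] For a given amplitude $a=U_z$, we solve a regularized equation on these blocks, and then the equation at $z$ (Subsections \ref{contr} and \ref{zeq}).
\item[(3)] We show that the regularization has no effect for most $a$, and apply the density theorem (Subsection \ref{end}).
\end{enumerate}

The constants are chosen in the following order. First $K\ge K_0$ is large, depending only on $f$ and $\cT_0$. Constants $C,c$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $K$ as well, while $C_0,c_0$ do not. Next $\ep_0$ is small. Constants $C_*,c_*$ may also depend on $\alpha_*$ and $\ep$. Finally $N$ is large, and $o(1)$ tends to zero as $N\to\infty$, uniformly in the sites and in the remaining parameters.

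\subsection{Excited Mode and Singular Sites}\label{sites}
There are infinitely many primitive vectors $v=(j_v,k_v)$ with $j_v>0$ and $|\alpha_*-k_v/j_v|\le j_v^{-2}$. Let $n_0$ be the largest even integer not exceeding $1/(2K\ep^2)$, and put
\[z=(N,k_z)\triangleq n_0v.\]
Note that $k_z$ is even. At $\alpha=k_v/j_v$ we have $d_z=\ep^{-2}$, and in general
\[\p_\alpha d_w=2\ep^{-2}\om^2\alpha j^2+2\frac{\om'}\om(d_w-\ep^{-2}).\]
Hence there is an interval of $\alpha$, within distance $C_*N^{-2}$ of $\alpha_*$, which $\lambda\triangleq d_z$ maps diffeomorphically onto $\Lambda\triangleq[-K/2,K/2]$, with $c_*N^2\le\p_\alpha\lambda\le C_*N^2$. We take $\lambda\in\Lambda$ as the new parameter. Then
\begin{equation}\label{dd}
\p_\lambda d_w=(1+o(1))\frac{j^2}{N^2}+o(1)(1+|d_w|).
\end{equation}

The set of \emph{singular sites} is
\[S\triangleq\{w\ne z:\ k\ge2,\ |d_w|<K\text{ for some }\lambda\in\Lambda\}.\]
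A singular site is \emph{low} if $j<N$ and \emph{high} otherwise. Put
\[R_w\triangleq\max(j/N,N/j)\ ,\ \nu(w)\triangleq(1+|j|/N)^2.\]
For $w\in S$, \eqref{dd} and Gronwall's inequality give $|d_w|\le C\nu(w)$ on $\Lambda$, so
\begin{equation}\label{ddS}
\p_\lambda d_w=j^2/N^2+o(1)\nu(w).
\end{equation}
Define the \emph{height} of a singular site by
\[\tau_w\triangleq1+\ep\min(\ep j,R_w)\ \text{ if $w$ is low}\ ,\ \tau_w\triangleq1+\ep R_w\ \text{ if $w$ is high}.\]

We will use the null coordinates $\xi_w=\om(k+\alpha j)$ and $\eta_w=\om(k-\alpha j)$, which are linear in $w$. If $k\ge2$ and $|d_w|\le2K$, then
\begin{equation}\label{hyp}
\xi_w\eta_w=1+O(\ep^2)\ ,\ \alpha j=\sqrt{k^2-1}+O(\ep^2)\ ,\ \xi_w\asymp\ep j\asymp k.
\end{equation}
For two such sites at the same $\lambda$, and $\det(w,w')=jk'-j'k$,
\begin{equation}\label{det}
2\om^2\alpha\det(w,w')=\xi_w\eta_{w'}-\xi_{w'}\eta_w=\frac{\xi_w}{\xi_{w'}}(1+O(\ep^2))-\frac{\xi_{w'}}{\xi_w}(1+O(\ep^2)).
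\end{equation}

\begin{Lemma}\label{geo}
\begin{enumerate}
\item[(a)] If $w\in S$, then $\det(w,v)\ne0$ and $R_w\asymp\ep^{-1}|\det(w,v)|$. A low site satisfies $j\le C\ep N$, and $|d_w|\le2K$ on all of $\Lambda$.
\item[(b)] Distinct low sites satisfy $\ep|j-j'|\ge c$. If they are proportional, then $j'/j=1+O(\ep^2)$. If they are not, then $|j-j'|\ge c\ep j$.
\item[(c)] For $t\ge1$, at most $C\ep^{-3}t^2$ singular sites have $\tau_w\le t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) If $w=nv$ with $n\ne n_0$, then
\[|d_w-\lambda|=\ep^{-2}|n^2/n_0^2-1|(1-\ep^2\lambda)\ge\ep^{-2}n_0^{-1}\ge2K,\]
so $w\notin S$. Since $\alpha n_0\asymp\ep^{-1}$, formula \eqref{det} with $w'=z$ gives the estimate of $R_w$. In particular $R_w\ge c/\ep$. The last assertion follows from \eqref{ddS}.

(b) If $k=k'$, then $|d_w-d_{w'}|\ge c|j^2-j'^2|\ge c/\ep$, contrary to (a). So $k\ne k'$, and \eqref{hyp} gives $\ep|j-j'|\ge c$. For proportional sites, $(j'/j)^2=\xi_{w'}\eta_{w'}/(\xi_w\eta_w)=1+O(\ep^2)$. Otherwise $|\det(w,w')|\ge1$, and \eqref{det} gives $|\xi_w-\xi_{w'}|\ge c\ep\xi_w$. Since $2\om\alpha j=\xi_w-\xi_w^{-1}+O(\ep^2)$, we get $|j-j'|\ge c\xi_w\ge c\ep j$.

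(c) By \eqref{hyp}, at most $C\ep^{-3}t^2$ singular sites have $j\le\ep^{-2}t$. The other sites in question have $R_w\le t/\ep$, so $|\det(w,v)|\le Ct$ and $j\le Nt/\ep$. The value of $\det(w,v)$ determines $j$ modulo $j_v=N/n_0$, and together with $j$ it determines $k$. Each value therefore accounts for at most $1+n_0t/\ep\le C\ep^{-3}t$ sites.
\end{proof}

We partition $S$ into \emph{blocks}. A low block is a maximal set of mutually proportional low sites. A high block is a single high site. For a block $B$, let $|B|$ be its cardinality, let $\tau_B$ and $\nu_B$ be the maxima of $\tau_w$ and $\nu(w)$ on $B$, and let $\Pi_B$ be the projection onto $B$. By Lemma \ref{geo}, $\tau_B\asymp\tau_w$ for $w\in B$, and
\begin{equation}\label{size}
|B|\le C\ep^{-3}\tau_B^2\ ,\ \nu_B\le C\ep^{-2}\tau_B^2.
\end{equation}

\subsection{Separation of Blocks and the Weights $W_B$}\label{weights}
The excited mode couples $j$ to $j\pm N$ with a strength independent of $N$. We therefore measure distances with
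\[\Omega(j)\triangleq\ep\min\{|m|+|n|:\ j=m+nN,\ m,n\in\Z\}.\]
This function is even and subadditive, $\Omega(j)\ge\ep|j|/N$, and $\Omega(j)=\ep|j|$ for $|j|\le N/2$. Put $h_B\triangleq c_1\tau_B^{1/8}$.

\begin{Lemma}\label{sep}
If $c_1\in(0,1)$ is small, depending only on $f$, $\cT_0$ and $K$, then the following holds.
\begin{enumerate}
\item[(a)] $\Omega(j)\ge3h_B$ for $w\in B$.
\item[(b)] There is a measurable $\Lambda'\subset\Lambda$ with $|\Lambda\setminus\Lambda'|=o(1)$ such that $\Omega(j\pm j')\ge h_B$ whenever $\lambda\in\Lambda'$, $w\in B$, $w'\in S\setminus B$ and $|d_w|,|d_{w'}|\le2K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For low $w$ we have $\Omega(j)=\ep j\ge c\tau_w$. For high $w$ we have $\Omega(j)\ge\ep R_w\ge c\tau_w$. This proves (a).

We turn to (b). If both sites are low, Lemma \ref{geo}(b) gives $\Omega(j\pm j')\ge c(1+\ep^2j)\ge c\tau_B$. If $w$ is high and $w'$ is low, then
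\begin{equation}\label{hl}
\Omega(j\pm j')\ge\ep(j-j')/N\ge c\tau_w.
\end{equation}
It remains to treat high $w'$. Suppose that $\Omega(j\pm j')<h_B$, and write
\[w\pm w'=nz+\mu\ ,\ \mu=(m,l)\ ,\ \ep(|m|+|n|)<h_B.\]
By \eqref{hyp},
\begin{equation}\label{eta}
|\eta_\mu|\le C_*(1/j+h_B/N).
\end{equation}
On the other hand, \eqref{dio} and $|\alpha-\alpha_*|\le C_*N^{-2}$ imply
\begin{equation}\label{D}
|\eta_{(m,l)}|\ge c_*(1+|m|)^{-2}\ \text{ for all }(m,l)\in\Z^2\setminus\{0\}\text{ with }|m|\le N^{1/2}.
\end{equation}

Suppose first that $w$ is low. By \eqref{hl} with the sites interchanged, $\tau_{w'}\le Ch_B$. If $\mu=0$, then $|\det(w,v)|=|\det(w',v)|$, so $\tau_B\le C\tau_{w'}\le Cc_1\tau_B^{1/8}$. Here $C$ is independent of $c_1$, so this is impossible for small $c_1$. Thus $\mu\ne0$. Since $h_B\le C_*\min(j^{1/8},N/j)$, the bounds \eqref{eta} and \eqref{D} give $j^{-1/4}\le C_*/j$. Hence $j$, $|m|$ and $|n|$ are at most $C_*$. The vector $\mu-w=\pm w'-nz$ now has first coordinate bounded by $C_*$, and $|\eta_{\mu-w}|\le C_*/N$. By \eqref{D} it vanishes. Then $w'\in\Z z$, contrary to Lemma \ref{geo}(a).

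Suppose now that $w$ is high. Then $|j\pm j'|\le Nh_B/\ep\le Cc_1j\le j/2$. So the sign is minus, $j'\ge j/2$, and
\[|\eta_{w-w'}|\le C\eta_z/R_w<\eta_z<1.\]
As $w\ne w'$, this shows that $\mu\ne0$ and $j\ne j'$. From \eqref{eta} and \eqref{D} we get $h_B\ge c_*N^{1/3}$. Let $t$ be the power of two with $t\le\tau_B<2t$, and let $i=j-j'$. We have shown that
\begin{equation}\label{excl}
t\ge c_*N^{8/3}\ ,\ i\ne0\ ,\ \Omega(i)\le(2t)^{1/8}\ ,\ \operatorname{dist}(\alpha i,\Z)\le\frac{C_*}{Nt}.
\end{equation}
For each $t$ there are at most $C_*t^{1/4}$ such integers $i$. For each $i$, the last condition holds on a set of $\alpha$ of measure at most $C_*/(Nt)$. Summing over $t$, we see that \eqref{excl} can hold only on a set of $\alpha$ of measure at most $C_*N^{-3}$. The corresponding set of $\lambda$ has measure at most $C_*/N$, and we let $\Lambda'$ be its complement.
\end{proof}

Let $s=\sigma/\ep$ and $\ell(t)=\log(1+c_1t/3)$. We define
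\begin{gather*}
\Omega_B(j)\triangleq\min_{w'\in B,\,\pm}\Omega(j\pm j')\ ,\ b_B(j)\triangleq\big(\ell(h_B)-\ell(\Omega_B(j))\big)_+,\\
W(w)\triangleq(1+\Omega(j))^se^{|w|/N}\ ,\ W_B(w)\triangleq W(w)e^{sb_B(j)}\ ,\ \gamma_B\triangleq e^{-s\ell(h_B)/4}.
\end{gather*}
Thus $W_B=W$ where $\Omega_B(j)\ge h_B$, while $W_B=\gamma_B^{-4}W$ on $B$. The key point is that $W_B$ is still submultiplicative.

\begin{Lemma}\label{wt}
The functions $W$, $W_B$, $\nu$, $W\nu$ and $W_B\nu$ are admissible weights, and $(W_B\nu)(z)=(W\nu)(z)\le4e^3$. On each block, $W\nu$ varies by a factor at most $2$. There is $c_2>0$, depending only on $f$, $\cT_0$ and $K$, such that
\begin{equation}\label{sum}
\sum_B|B|\nu_B\gamma_B\le\delta^6\ ,\ \delta\triangleq e^{-c_2/\ep}.
\end{equation}
\end{Lemma}
\begin{proof}
Clearly $W$ and $\nu$ are weights. To treat $W_B$, let $j=j_1+j_2$ and $\Omega_i=\Omega(j_i)$, with $\Omega_1\ge\Omega_2$. We may assume $b_B(j)>0$. Then $\Omega(j)\ge2h_B\ge2c_1$ by Lemma \ref{sep}(a), so $\Omega_1\ge c_1$. Consequently
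\[\log\frac{(1+\Omega_1)(1+\Omega_2)}{1+\Omega(j)}\ge\log\Big(1+\frac{\Omega_1\Omega_2}{1+2\Omega_1}\Big)\ge\ell(\Omega_2)\ge b_B(j)-b_B(j_1).\]
The last step uses $\Omega_B(j_1)\le\Omega_B(j)+\Omega_2$ and the subadditivity of $\ell$. Hence $W_B$ is a weight.

Since $\Omega(1)=\Omega(N)=\ep<2c_1$, the function $b_B$ vanishes at $0$, $1$ and $N$. This gives the bound at $z$. It also shows that $W_B\nu\le e^{\sigma+3/N}\le e^{2\sigma}$ at $(1,0)$ and $(0,1)$, which implies admissibility. On a low block, $W\nu$ varies by a factor at most $(1+C\ep^2)^s(1+C\ep)\le2$, by Lemma \ref{geo}.

Finally, Bernoulli's inequality gives
\[1+\tfrac13c_1^2\tau_B^{1/8}\ge(1+\tau_B^{1/8})^{c_1^2/3}\ge(2\tau_B)^{c_1^2/24},\]
so $\gamma_B\le(2\tau_B)^{-c/\ep}$. Summing over dyadic ranges of $\tau_B$, with Lemma \ref{geo}(c) and \eqref{size}, we obtain \eqref{sum}.
\end{proof}

\subsection{The Contraction Argument}\label{contr}
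Let $\rho:\R\to[0,1]$ be even and continuous, equal to $1$ on $[0,K/2]$, affine on $[K/2,K]$ and zero beyond. Put $\rho_w=1$ if $w$ is low or $w=z$, and $\rho_w=\rho(d_w)$ at all other sites with $k\ge2$. On a block we write $\rho_B$ for the common value. We apply Proposition \ref{red} with
\[\cK_w=\frac1{d_w+2}\ \ (k=1)\ ,\ \cK_w=\frac{1-\rho_w}{d_w}\ \ (k\ge2),\]
where the second quotient is zero when $\rho_w=1$. For $k=1$ we have $d_w+2=(1+o(1))(1+(1+\ep^2)\kappa^2j^2)$. It follows that $|\cK-\cK^0|\le1/K$. We denote the resulting maps by $U_\lambda$, $\cG_\lambda$ and $\cH_\lambda$.

The derivative of $t\mapsto(1-\rho(t))/t$ is bounded by $4\max(K,|t|)^{-2}$. By \eqref{dd}, each $\cK_w$ is therefore Lipschitz in $\lambda$ with constant $C_0K^{-2}\nu(w)$; for $k=1$ the constant is $o(1)$. If $\m\nu$ is admissible, Proposition \ref{red} gives
\begin{equation}\label{Lip}
\|\cG_\lambda(X)-\cG_{\lambda'}(X)\|_\m\le C_0K^{-2}|\lambda-\lambda'|\ \text{ for }\|X\|_{\m\nu}<r.
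\end{equation}

We take $X=ae_z+\phi$, with $\phi$ supported in $S$. The function $U=U_\lambda(X)$ satisfies \eqref{eq} for $k=1$. For $k\ge2$ it satisfies $d_wU_w-g(U)_w=d_wX_w-\rho_w\cG_\lambda(X)_w$. With $D_B=\operatorname{diag}(d_w)_{w\in B}$, it thus solves \eqref{eq} if and only if
\begin{align}
\label{Beq}D_B\Pi_B\phi&=\rho_B\Pi_B\cG_\lambda(ae_z+\phi)\ \text{ for all }B,\\
\label{aeq}\lambda a&=\cG_\lambda(ae_z+\phi)_z.
\end{align}

Let $a$ and $\phi$ be real, with $|a|\le a_0\triangleq r/(16e^3)$ and $\|\phi\|_{W\nu}\le r/4$. Let $\phi^B$ be obtained from $\phi$ by deleting all sites with $\Omega_B(j)<h_B$. Define
\begin{gather*}
F_B\triangleq\Pi_B\cG_\lambda(ae_z+\phi^B)\ ,\ H_B\triangleq\int_0^1\Pi_B\cH_\lambda(ae_z+\phi-t\Pi_B\phi)\Pi_B\,dt,\\
A_B\triangleq D_B-\rho_BH_B.
\end{gather*}
The matrices $H_B$ and $A_B$ are real and symmetric, by Proposition \ref{red}(iii). We measure matrices in the operator norm of $\ell^1(B)$, which for symmetric matrices dominates that of $\ell^2(B)$. If $\phi^B=\phi-\Pi_B\phi$, then \eqref{Beq} reads $A_B\Pi_B\phi=\rho_BF_B$. We replace it by the regularized equation
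\begin{equation}\label{fix}
\phi=\sum_B\rho_B\chi_B(A_B)F_B\ ,\ \chi_B(t)\triangleq\frac t{\max(t^2,\gamma_B^2)}.
\end{equation}

\begin{prop}\label{phi}
For $\lambda\in\Lambda$ and $|a|\le a_0$, equation \eqref{fix} has a real solution $\phi(\lambda,a)$. In $\cA_{W\nu}$, its norm and its Lipschitz constant in $(\lambda,a)$ are at most $\delta^5$.
\end{prop}
\begin{proof}
Lipschitz constants below refer to $(\phi,\lambda,a)$, with $\phi$ measured in $\cA_{W\nu}$. On the support of $ae_z+\phi^B$ we have $W_B=W$, so this function has norm at most $r/2$ in $\cA_{W_B\nu}$. We apply Proposition \ref{red} with the weight $W_B\nu$, and \eqref{Lip} with $\m=W_B$. Since $W=\gamma_B^4W_B$ on $B$, the norm and the Lipschitz constant of $F_B$ in $\cA_{W\nu}$ are at most $C\nu_B\gamma_B^4$.

By Proposition \ref{red} with $\m=1$, the norm of $H_B$ is at most $C_0$. By \eqref{Lip} with $\m=1$, Cauchy's estimates and \eqref{ddS}, the Lipschitz constants of $H_B$, $D_B$ and $\rho_B$, and hence that of $A_B$, are at most $C\nu_B$.

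The function $\chi_B$ is bounded by $\gamma_B^{-1}$ and has Lipschitz constant $\gamma_B^{-2}$. It has the same Lipschitz constant on symmetric matrices in the Hilbert-Schmidt norm, as one sees by writing $\chi_B(A)-\chi_B(A')$ and $A-A'$ between eigenbases of $A$ and $A'$. Passing between this norm and our norms costs a factor at most $2|B|$, by Lemma \ref{wt}. So the norm and the Lipschitz constant of the right side of \eqref{fix} are at most
\[C\sum_B|B|\nu_B\gamma_B^2\le C\delta^6.\]
The contraction principle completes the proof.
\end{proof}

\subsection{Solution of the Equation at $z$}\label{zeq}
We next compute how the excited mode shifts the divisors. Put
\[\Psi(\lambda,a)\triangleq a^{-1}\cG_\lambda(ae_z)_z\ ,\ M_B(\lambda,a)\triangleq\Pi_B\cH_\lambda(ae_z)\Pi_B,\]
and let $\beta_1=\beta(4\Theta+\frac34)$ and $\beta_2=\beta(4\Theta+1)$. By Lemma \ref{Duffing}, $|\beta_1|,|\beta_2|\ge|\beta|/25$.

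\begin{Lemma}\label{twist}
Let $\lambda\in\Lambda$ and $a\in[\delta,2\delta]$. Then $\Psi$ and $M_B/\nu_B$ are Lipschitz in $\lambda$ with constant $C_0K^{-2}$. Moreover,
\begin{enumerate}
\item[(a)] $|\Psi|\le C_0$ and $|\p_a\Psi-2a\beta_1|\le C_0\delta/K$;
\item[(b)] $\|\p_aM_B-2a\beta_2I\|\le C_0\delta/K$ if $B$ is low;
\item[(c)] $|\p_aM_B|\le C_0\delta$ if $B$ is high.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $a$ range over the complex disc $|a|\le a_0$. Since $k_z$ is even, $\iota e_z=-e_z$. By Proposition \ref{red}(iv), $\cG_\lambda(ae_z)_z$ is odd in $a$ and the diagonal entries of $M_B$ are even. Thus $\Psi$ is even and holomorphic. Both $\Psi$ and $M_B$ are bounded by $C_0$. This gives (c), and \eqref{Lip} gives the Lipschitz bounds.

We compare with the limit problem $(\cK^0,g_0)$. Its solution is $U^0(ae_z)=q_a(y)\sin\theta+ae_z$, where
\[-\kappa^2q_a''-q_a=\beta q_a^3+\beta a^2(1+\cos2Ny)q_a.\]
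Hence $q_a=q+a^2q_2+O(a^4)$, with
\[q_2=\beta L^{-1}(q+q\cos2Ny)=\beta L^{-1}q+o(1).\]
Here we used $(L^{-1}h)\sin\theta=\cL^{-1}\cK^0(h\sin\theta)$. Put $V=g_0'(U^0)=4\beta(U^0)^2$. Direct computation gives
\[\frac{\cG^0(ae_z)_z}a=2\beta\langle q_a^2(1+\cos2Ny)\rangle+\frac34\beta a^2\ ,\ \langle V\rangle=2\beta\langle q_a^2\rangle+\beta a^2.\]
The coefficients of $a^2$ in these two functions are $\beta_1+o(1)$ and $\beta_2+o(1)$. By Proposition \ref{red}(ii), $\Psi$ differs from the first function by at most $C_0/K$ on the disc. Since $\Psi$ is even, Cauchy's estimates give (a).

Let $B$ be low and $w\in B$. We have $\cH^0(ae_z)e_w=Q(Vh)$, where $h=DU^0(ae_z)e_w$ satisfies
\[\big(I-\cK^0(2P+V)\big)(h-e_w)=\cK^0(Ve_w).\]
As $\|V\|_W\le C_0$, the Fourier coefficients of $V$ whose first index has $\Omega\ge c$ have total mass $O(\ep^2)$. Only such coefficients contribute to the modes of $Ve_w$ with first index at most $j/2$. On the remaining modes $\cK^0$ is $O(j^{-2})=O(\ep^2)$. Hence $\|h-e_w\|=O(\ep^2)$.

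The coefficients of $\Pi_B(Ve_w)$ involve $\hat V(j'\pm j,k'\pm k)$ with $w'\in B$. By Lemma \ref{geo}, the first index has $\Omega\ge c$, except for $\hat V(0,0)=\langle V\rangle$ and $\hat V(0,2k)$. The latter vanishes: the $\theta$-frequencies of $V$ are $0$, $\pm2$, $\pm k_z\pm1$ and $\pm2k_z$, while $2<2k<k_z-1$. Together with Proposition \ref{red}(ii), this proves
\[\|M_B-\langle V\rangle I\|\le C_0/K+C\ep^2\ \text{ for }|a|\le a_0.\]
So the coefficient of $a^2$ in $M_B$ is within $C_0/K$ of $\beta_2I$.

It remains to bound the coefficient of $a$. By Proposition \ref{red}(iii), the trilinear form $\langle X_3\,D^2\cG_\lambda(0)[X_1,X_2]\rangle$ is totally symmetric. The entries of that coefficient are therefore $D^2\cG_\lambda(0)[e_w,e_{w'}]_z$ with $w,w'\in B$. Using the weight $e^{2\sigma|j|}$, we bound them by $C_0e^{2\sigma(j+j'-N)}\le C_0e^{-\sigma N}$. Since $|B|\le N$, the coefficient of $a$ has norm $o(1)$. The terms of order three and higher contribute at most $C_0\delta^2$ to $\p_aM_B$. This proves (b).
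\end{proof}

We now insert $\phi=\phi(\lambda,a)$. By Proposition \ref{phi}, \eqref{Lip} and Cauchy's estimates, the functions
\begin{equation}\label{neg}
\cG_\lambda(ae_z+\phi)_z-\cG_\lambda(ae_z)_z\ \text{ and }\ \nu_B^{-1}(H_B-M_B)
\end{equation}
have size and Lipschitz constant in $(\lambda,a)$ at most $C\delta^5$. For $a\in[\delta,2\delta]$, equation \eqref{aeq} thus reads $\lambda=\Psi(\lambda,a)+E(\lambda,a)$, where $E$ has size and Lipschitz constant at most $C\delta^3$. For large $K$ the right side is a contraction of $\Lambda$ into itself. Its fixed point $\lambda(a)$ satisfies, by Lemma \ref{twist}(a),
\begin{equation}\label{bilip}
c_0\delta|a-a'|\le|\lambda(a)-\lambda(a')|\le C_0\delta|a-a'|\ \text{ for }a,a'\in[\delta,2\delta].
\end{equation}

\subsection{The Resonance Set $\mathcal R_T$}\label{end}
From now on all quantities are evaluated at $\lambda=\lambda(a)$ and $\phi=\phi(\lambda(a),a)$. Call $a\in[\delta,2\delta]$ \emph{good} if $\lambda(a)\in\Lambda'$ and no matrix $A_B$ has an eigenvalue in $(-\gamma_B,\gamma_B)$.

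\begin{Lemma}\label{good}
The good amplitudes form a set of measure at least $\delta/2$. For each of them, $U=U_\lambda(ae_z+\phi)$ is a real analytic solution of \eqref{eq} with $U_z=a$.
\end{Lemma}
\begin{proof}
Let $B$ be low. Then $\nu_B\le4$, and $\|\p_\lambda D_B\|\le C\ep^2$ by \eqref{ddS}. Lemma \ref{twist}, \eqref{neg} and \eqref{bilip} give
\[\|A_B(a)-A_B(a')+(a^2-a'^2)\beta_2I\|\le C_0K^{-1}\delta|a-a'|.\]
If $K$ is large, the min-max principle shows that each ordered eigenvalue of $A_B$ changes by at least $c_0\delta|a-a'|$. Thus $B$ excludes a set of measure at most $C|B|\gamma_B/\delta$.

Let $B=\{w\}$ be high. If $|A_B|<\gamma_B$, then $|d_w|\le C_0+1\le K/2$, so $\rho_B=1$ and $|d_w-H_B|<\gamma_B$. Write $\Delta$ for the difference between the values at $a$ and at $a'$. Since $j/N\ge c/\ep$, formula \eqref{ddS} gives $|\Delta d_w|\ge\frac12\nu_B|\Delta\lambda|$. By Lemma \ref{twist} and \eqref{neg},
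\[|\Delta H_B|\le C_0K^{-2}\nu_B|\Delta\lambda|+(C_0\delta+C\nu_B\delta^5)|\Delta a|.\]
As $\nu_B\ge c\ep^{-2}$, we deduce from \eqref{bilip} that $|\Delta(d_w-H_B)|\ge\delta|\Delta a|$. So $B$ excludes a set of measure at most $2\gamma_B/\delta$. By \eqref{sum}, \eqref{bilip} and Lemma \ref{sep}, the amplitudes that are not good have total measure at most $C\delta^5+o(1)\le\delta/2$.

Let $a$ be good. Then $\chi_B(A_B)=A_B^{-1}$, and \eqref{fix} gives $A_B\Pi_B\phi=\rho_BF_B$. If $\rho_B=0$, then $\Pi_B\phi=0$ and \eqref{Beq} holds. All sites of the other blocks satisfy $|d_w|\le2K$. For those blocks Lemma \ref{sep}(b) gives $\phi^B=\phi-\Pi_B\phi$, so \eqref{Beq} holds again. Since \eqref{aeq} holds by construction, $U$ solves \eqref{eq}. It is real analytic because $U\in\cA_W$ and $W(w)\ge e^{|w|/N}$. Finally, $U_z=a$ because $\cK_z=0$.
\end{proof}

We check \eqref{close} for these solutions. The function $\tilde U=\ep^{-1}\ep(\alpha)\bar U_{\ep(\alpha),T(\alpha)}$ is the slow profile in our frozen scaling. It solves \eqref{aux} with $X=0$ and with our multiplier set to zero outside the slow sites. Moreover $\|\tilde U-U_0\|\le C_0\ep^2+o(1)$, so it is the solution given by Proposition \ref{red}. We use part (ii) of that proposition with $\m=1$, and part (i) with $\m=e^{2\sigma|w|}$, to obtain
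\[\|U-\tilde U\|\le\|U-U_\lambda(0)\|+\|U_\lambda(0)-\tilde U\|\le C_0\delta+C_0e^{-2\sigma/\alpha}.\]
Since $\ep(\alpha)=\ep+o(1)$, the function $u=\ep U(\alpha\om x,\om t)$ satisfies \eqref{KG}, \eqref{per} and \eqref{close} for the parameters $(\ep(\alpha),T(\alpha))$. The constants $c,C$ depend only on $f$ and $\cT_0$. The mean value of $u_x^2$ is at least $\frac14(\ep\alpha\om N\delta)^2$.

For $n\ge1$, let $\mathcal Z_n$ be the set of $\alpha$ for which there is no real analytic solution, even in $x$ and odd in $t$, that satisfies \eqref{per} and \eqref{close} with these constants and has mean value of $u_x^2$ at least $n$. By Lemma \ref{good} and \eqref{bilip}, for arbitrarily large $N$ the interval $|\alpha-\alpha_*|\le C_*N^{-2}$ contains a measurable set of measure at least $c_*N^{-2}$ which is disjoint from $\mathcal Z_n$. So $\mathcal Z_n$ does not have outer density one at $\alpha_*$, and this holds for almost every $\alpha_*$. By the Lebesgue density theorem, any subset of $\R$ has outer density one at almost all of its points. Hence $\mathcal Z_n$ is a null set, and so is $\bigcup_n\mathcal Z_n$.

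Outside this union there are solutions with arbitrarily large mean value of $u_x^2$, hence infinitely many. If $T$ was kept fixed, we take $\mathcal R_T=\frac T{2\pi}\bigcup_n\mathcal Z_n$. If $\ep$ was kept fixed, the map $\alpha\mapsto2\pi\ep/\alpha$ sends the union to a null set of periods. This proves the Main Theorem.\qed

\end{document}
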